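# A comparison of canonical classes and a short proof of the Van de Ven conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We join two Kähler structures on a simply connected 4-manifold by one path of monopole equations, and find that half the difference of their canonical classes is effective. Applying this twice and adding proves the Van de Ven conjecture, for all Kodaira dimensions and all values of $b^+$ at once.

## §0. Introduction

An algebraic surface will mean a smooth complex projective surface, and $\kappa$ denotes Kodaira dimension. We prove the following statement, conjectured in [VdV].

**Main Theorem.** *Diffeomorphic simply connected algebraic surfaces have the same Kodaira dimension. In particular, a rational surface is never diffeomorphic to a surface of general type.*

The diffeomorphism may reverse orientation, and the surfaces need not be minimal.

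The last open case was settled by Pidstrigach [P] and by Friedman and Qin [FQ]. The proof in [P] combines gluing formulas for spin polynomials, the structure of the diffeomorphism groups of rational surfaces, and the minimal case from [PT]. We neither use nor reprove those gluing formulas.

Seiberg–Witten theory gave much shorter proofs. The shortest we know is that of Okonek and Teleman [OT1], which separates rational surfaces from all others. It relies on the chamber structure of the invariants, on the identification of monopole moduli spaces with linear systems, and on Hitchin's metrics on rational surfaces. For the remaining Kodaira dimensions it quotes the Donaldson theory of [FM1]. Friedman and Morgan [FM2] and Brussee [B] obtain the whole conjecture, and considerably more, by determining the basic classes of minimal surfaces and following them through blow-ups.

Our argument is as follows. Let $X$ and $Y$ be complex structures on one oriented manifold, with $\kappa(X)\ge0$. Write $K_X=P+\sum e_j$, where $P$ comes from the minimal model. A diffeomorphism turns this into $P-\sum e_j$, which is therefore also a canonical class. After conjugating $X$ if necessary, §1 shows that
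$$\tfrac12\Big(K_Y-P-\sum e_j\Big)\qquad\text{and}\qquad \tfrac12\Big(K_Y-P+\sum e_j\Big)$$
are effective on $Y$. Hence *$K_Y-P$ is effective on $Y$*, and the Hodge index theorem gives $\kappa(Y)\ge\kappa(X)$.

No blow-up formula, wall-crossing formula or positive curvature metric enters, and no basic classes are classified. We also need no existence theorem for the vortex equation, because the only monopole we write down is a constant. This leaves so little gauge theory that we prove all of it. We quote only standard facts on Dirac operators, linear elliptic theory, Sard's theorem and the classical theory of surfaces. Miyaoka's inequality is used once, for orientation-reversing diffeomorphisms.

The ingredients are not new. Lemma 1.1 is Witten's computation [W], the perturbation by a multiple of the Kähler form and the constant solution are due to Taubes [T1], and the compactness estimate comes from Kronheimer and Mrowka [KM]. The comparison theorem of §1 is known in substance (see Remark 2 there). The two classes $P\pm\sum e_j$ are played against each other in [OT1], and averages over reflections occur in [P, Lemma 2.1] and in LeBrun's convex hull of monopole classes [L]. Our contribution is the reduction of the whole conjecture to this one comparison, together with a direct proof of the comparison.

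## §1. Comparison of canonical classes

Throughout, $M$ is a closed, oriented, simply connected 4-manifold, and Kähler structures on $M$ induce its orientation. The open cone
$$\mathcal C=\{x\in H^2(M,\mathbb R): x^2>0\}$$
is connected if $b^+>1$. If $b^+=1$ it has two components, exchanged by $-1$.

We recall the facts on Dirac operators that we need (see [Mo]). A $\mathrm{Spin}^c$ structure for a metric $g$ consists of Hermitian rank two bundles $W^\pm$ with a Clifford multiplication $\rho$. Any two such structures differ by tensoring with a line bundle. The map $\xi\mapsto\rho(i\xi)|_{W^+}$ kills anti-self-dual 2-forms, and identifies real self-dual 2-forms with traceless Hermitian endomorphisms of $W^+$.

$\mathrm{Spin}^c$ connections $A$ correspond to unitary connections on $\det W^+$. Let $F_A$ be half the curvature of the latter, so that $F_{A+ia}=F_A+i\,da$ for a real 1-form $a$. The Dirac operator $\mathcal D_A:\Gamma(W^+)\to\Gamma(W^-)$ satisfies
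$$\mathcal D_A^*\mathcal D_A=\nabla_A^*\nabla_A+\tfrac14\operatorname{scal}+\rho(F_A).\tag{1.1}$$

Fix $A$ and a closed real 2-form $\eta$. We use the monopole equations in the following form, with unknowns a real 1-form $a$ and a section $\phi$ of $W^+$:
$$\mathcal D_{A+ia}\phi=0,\qquad \rho\big(i(da+\eta)\big)=\phi\phi^*-\tfrac12|\phi|^2.\tag{1.2}$$
Twisting by closed forms is as in [OT2].

Suppose that $g$ is Kähler, with Kähler form $\omega$ and canonical class $K$, and let $\Lambda$ be contraction with $\omega$. Every $\mathrm{Spin}^c$ structure then has the form
$$W^+=(\Lambda^{0,0}\oplus\Lambda^{0,2})\otimes L,\qquad W^-=\Lambda^{0,1}\otimes L,\qquad c_1(W^+)=2c_1(L)-K,$$
for a Hermitian line bundle $L$. A unitary connection $B$ on $L$ determines a $\mathrm{Spin}^c$ connection with Dirac operator $\sqrt2(\bar\partial_B+\bar\partial_B^*)$. For an imaginary 2-form $F$, the first column of the matrix $\rho(F)$ on $W^+$ is $(-i\Lambda F,\ 2F^{0,2})$.

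Let $A$ come from a connection $B_0$ on $L$, and take
$$\eta=\tfrac r4\,\omega-iF_{B_0},\qquad r\in\mathbb R.\tag{1.3}$$
With $B=B_0+ia$ and $\phi=(\alpha,\beta)$, the equations (1.2) become
$$\bar\partial_B\alpha+\bar\partial_B^*\beta=0,\qquad 2F_B^{0,2}=\bar\alpha\beta,\qquad 2i\Lambda F_B=r-|\alpha|^2+|\beta|^2.\tag{1.4}$$

**Lemma 1.1.** *Suppose that $r\operatorname{vol}(M)>\int 2i\Lambda F_{B_0}$. For every solution of (1.4), the operator $\bar\partial_B$ is a holomorphic structure on $L$, the section $\alpha$ is holomorphic and not identically zero, and $\beta=0$.*

*Proof.* We have $\bar\partial_B^2\alpha=F_B^{0,2}\alpha=\frac12|\alpha|^2\beta$. Apply $\bar\partial_B$ to the first equation and pair with $\beta$:
$$\tfrac12\int|\alpha|^2|\beta|^2+\|\bar\partial_B^*\beta\|^2=0.$$
Thus $\bar\alpha\beta=0$, $F_B^{0,2}=0$ and $\bar\partial_B\alpha=0$. Since $\int\Lambda F_B=\int\Lambda F_{B_0}$, integrating the third equation shows that $\alpha\not\equiv0$. Being holomorphic, $\alpha$ is nonzero on a dense set, so $\beta=0$. ∎

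**Lemma 1.2.** *Let $L$ be trivial, $B_0=d$ and $r=1$, and restrict (1.4) to coclosed forms $a$. The solutions form the circle $a=0$, $\beta=0$, $\alpha=\mathrm{const}$, $|\alpha|=1$. Along this circle the linearization is surjective, and its kernel is the tangent line to the circle.*

*Proof.* Lemma 1.1 applies. It gives $\bar\partial_B\alpha=0$, $\beta=0$ and $2i\Lambda F_B=1-|\alpha|^2$, and this last function has integral zero. The Kähler identity $\nabla_B^*\nabla_B=2\bar\partial_B^*\bar\partial_B+i\Lambda F_B$ now yields
$$2\|\nabla_B\alpha\|^2=\int(1-|\alpha|^2)|\alpha|^2=-\int(1-|\alpha|^2)^2 .$$
So $\alpha$ is parallel and $|\alpha|=1$. As $M$ is simply connected, $\alpha=e^{if}$ and $a=-df$ for a real function $f$. Since $a$ is coclosed, $f$ is constant. Conversely, these constants are solutions.

By the circle symmetry it suffices to linearize at $\alpha=1$. Write the variations of $ia,\alpha,\beta$ as $b-\bar b,\ u,\ v$, with $b\in\Omega^{0,1}$. We use the identity $\bar\partial^*b=-i\Lambda\partial b$. The condition $d^*a=0$ becomes $\operatorname{Im}\bar\partial^*b=0$. Up to constant factors, the linearized equations with right-hand side $(p,q,w)$ are
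$$b+\bar\partial u+\bar\partial^*v=p,\qquad v-2\bar\partial b=q,\qquad \operatorname{Re}(u-2\bar\partial^*b)=w .$$
The first equation determines $b$. Let $\Delta=2\bar\partial^*\bar\partial$ be the Laplacian on functions, which is a real operator. The other three conditions become
$$(1+2\bar\partial\bar\partial^*)v=q+2\bar\partial p,\qquad (1+\Delta)\operatorname{Re}u=w+2\operatorname{Re}\bar\partial^*p,\qquad \Delta\operatorname{Im}u=2\operatorname{Im}\bar\partial^*p .$$
The operators in the first two equations are positive and elliptic, hence invertible. The function $\bar\partial^*p$ has integral zero, so the third equation is solvable, uniquely up to a constant. ∎

Next we carry this solution to an arbitrary metric.

**Lemma 1.3.** *Let $X$ be a Kähler structure on $M$, and let $g$ be any metric. There is a $\mathrm{Spin}^c$ structure for $g$, with $c_1(W^+)=-K_X$, such that (1.2) has a smooth solution for every $A$ and every closed form $\eta$ whose class lies in the same component of $\mathcal C$ as $[\omega_X]$.*

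*Proof.* Join the Kähler metric $g_0$ to $g_1=g$ by a segment $g_t$. Let $(W^\pm,\rho_0)$ be the $\mathrm{Spin}^c$ structure of $X$ with $L$ trivial. Let $h_t:(T^*M,g_t)\to(T^*M,g_0)$ be the isometry that is positive and self-adjoint for $g_0$. Then $\rho_t=\rho_0\circ h_t$ is a Clifford multiplication for $g_t$ on the same bundles. The structure we want is $(W^\pm,\rho_1)$.

Choose a smooth path of $\mathrm{Spin}^c$ connections $A_t$ from the connection of Lemma 1.2 to $A$. Choose also a smooth path of closed forms $\eta_t$ from $\omega_X/4$ to $\eta$, with all classes $[\eta_t]$ in $\mathcal C$. Consider (1.2) for the data $(\rho_t,A_t,\eta_t)$, with $a$ in the space $V$ of $g_0$-coclosed forms. Below, $+$ refers to $g_t$.

*No solution has $\phi\equiv0$.* Otherwise $da+\eta_t$ would be anti-self-dual, which gives $[\eta_t]^2=\int(da+\eta_t)^2\le0$.

*The set of solutions $(a,\phi,t)$ is compact.* Put $\nabla=\nabla_{A_t+ia}$. At a maximum of $|\phi|$, equations (1.1) and (1.2) give
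$$0\le\tfrac12\Delta|\phi|^2\le\operatorname{Re}\langle\nabla^*\nabla\phi,\phi\rangle
=-\big\langle\big(\tfrac14\operatorname{scal}+\rho_t(F_{A_t}-i\eta_t)\big)\phi,\phi\big\rangle-\tfrac12|\phi|^4 .$$
Hence $\phi$ is uniformly bounded, and by (1.2) so is $(da)^+$.

The operator $a\mapsto(d^{*_{g_0}}a,(da)^+)$ is elliptic. It is also injective, because $(da)^+=0$ implies $da=0$ by Stokes' theorem, and $b_1=0$. Writing $\|\cdot\|_k$ for the $L^5_k$ norm, we therefore have, uniformly in $t$,
$$\|a\|_{k+1}\le C_k\|(da)^+\|_k,\qquad \|\phi\|_{k+1}\le C_k\big(\|\rho_t(a)\phi\|_k+\|\phi\|_k\big).$$
The case $k=0$ bounds $a$ and $\phi$ in $L^5_1$. For $k\ge1$ the space $L^5_k$ is an algebra, so (1.2) and induction bound them in every $L^5_k$. This gives compactness in $C^\infty$.

*There is a solution at $t=1$.* We use the mod 2 degree argument of Smale [S]. Complete $V$ and $\Gamma(W^+)$ in $L^2_3$, and the target of (1.2) in $L^2_2$. The equations define smooth sections $S_t$ of a Hilbert bundle over the Hilbert manifold
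$$\mathcal B=\big(V\times(\Gamma(W^+)\setminus0)\big)/S^1 ,$$
where $S^1$ acts on spinors by scalars. By ellipticity, the zeros are smooth and the linearizations at them are Fredholm. By the two previous steps, the total zero set $Z\subset\mathcal B\times[0,1]$ is compact. By Lemma 1.2, $S_0$ has exactly one zero $x_0$, and its linearization there is invertible.

Suppose that $S_1$ has no zero. Since $Z$ is compact, we can choose finitely many smooth sections $s_1,\dots,s_N$ such that
$$S_t(x)+t\sum\lambda_js_j(x),\qquad\lambda\in\mathbb R^N,$$
has surjective derivative in $(x,\lambda)$ along $Z\times\{0\}$. Near $Z\times\{0\}$ its zeros form a finite-dimensional manifold $U$, whose boundary consists of the points $(x_0,0,\lambda)$.

Take a compact neighbourhood $U'$ of $Z\times\{0\}$ in $U$. By Sard's theorem, the projection $U\to\mathbb R^N$ has a regular value so small that its fibre misses the frontier of $U'$. The part of this fibre in $U'$ is a compact manifold with exactly one boundary point. It has dimension one at that point, because the linearization of $S_0$ is invertible. But a compact 1-manifold has an even number of boundary points, a contradiction. ∎

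From now on, the zero divisor counts as effective.

**Theorem 1.4.** *Let $X$ and $Y$ be Kähler structures on $M$ whose Kähler classes lie in the same component of $\mathcal C$. Then $\frac12(K_Y-K_X)$ is the class of an effective divisor on $Y$.*

*Proof.* Apply Lemma 1.3 to the Kähler metric of $Y$. In terms of $Y$, the resulting $\mathrm{Spin}^c$ structure is given by a line bundle $L$ with $2c_1(L)-K_Y=-K_X$. Choose a connection $B_0$ on $L$, and define $\eta$ by (1.3) with $\omega=\omega_Y$. For large $r$, the class $[\eta]$ lies in the component of $[\omega_Y]$, so (1.4) has a solution. For large $r$, Lemma 1.1 then provides a holomorphic structure on $L$ with a nonzero section. ∎

**Remarks.**

1. The hypothesis on the components is needed, as $\mathbb{CP}^2$ and its complex conjugate show.

2. Theorem 1.4 also follows from the known description of the Seiberg–Witten invariants of Kähler and symplectic manifolds. See [W], [T1], [T2] for $b^+>1$, and Theorems 2.2, 2.4 and 2.9 of [LL] for $b^+=1$. None of these results was used above.

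## §2. Application

Let $S$ be a simply connected algebraic surface, let $\pi:S\to S_{\min}$ be a contraction to a minimal model, and put $P_S=\pi^*K_{S_{\min}}$. Then
$$K_S=P_S+e_1+\dots+e_n,$$
where the $e_j$ are the classes of the total transforms of the exceptional curves. They have square $-1$, and are orthogonal to each other and to $\pi^*H^2(S_{\min})$.

We use two classical facts [BPV].

**(a) Enriques classification.** If $\kappa(S)=-\infty$, then $S$ is rational, and $S_{\min}$ is $\mathbb{CP}^2$ or a Hirzebruch surface. Otherwise $P_S$ is nef. It is zero if $\kappa=0$, nonzero of square zero if $\kappa=1$, and of positive square if $\kappa=2$.

**(b) Hodge index theorem.** The intersection form on $H^{1,1}(S,\mathbb R)$ has exactly one positive direction. Consequently, let $x\in H^{1,1}(S,\mathbb R)$ satisfy $x^2\ge0$ and $x\cdot\omega_S\ge0$, and let $h\neq0$ be nef. Then $x\cdot h\ge0$. Equality forces $x^2=0$, and forces $x=0$ if $h^2>0$.

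The next lemma is standard.

**Lemma 2.1.** *The reflection $R_j$ of $H^2(S)$, which negates $e_j$ and fixes $e_j^\perp$, is induced by an orientation-preserving diffeomorphism.*

*Proof.* Smoothly, $S=S_{\min}\#\,n\overline{\mathbb{CP}}{}^2$, and $e_j$ generates $H^2$ of the $j$-th copy of $\overline{\mathbb{CP}}{}^2$. Complex conjugation on that copy preserves orientation and negates $e_j$. Isotope it to be the identity on the ball used for the connected sum, and extend by the identity. ∎

**Lemma 2.2.** *If $X$ and $Y$ are algebraic surfaces with the same underlying oriented manifold $M$, then $\kappa(X)=\kappa(Y)$.*

*Proof.* By symmetry it suffices to prove $\kappa(X)\le\kappa(Y)$, and we may assume $\kappa(X)\ge0$. Put $P=P_X$. Passing to the complex conjugate of $X$ preserves the orientation and $\kappa$, and negates $P$ and $\omega_X$. We can therefore arrange that
$$[\omega_X]\text{ and }[\omega_Y]\text{ lie in the same component of }\mathcal C,\qquad\text{and}\qquad P\cdot\omega_Y\ge0 .$$
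Indeed, for $b^+>1$ the first condition is automatic. For $b^+=1$ the first implies the second, because the nef class $P$ lies in the closure of the component of $[\omega_X]$.

Let $\tau$ be a diffeomorphism inducing $R_1\cdots R_n$ on $H^2(X)$. The Kähler structure $X'=\tau^*X$ has canonical class $P-\sum e_j$. Moreover $\tau^*$ fixes a point of $\mathcal C$, namely the pullback of an ample class on $X_{\min}$, so it preserves each component of $\mathcal C$. Theorem 1.4 thus applies to both $(X,Y)$ and $(X',Y)$. Adding the two divisors, we find that
$$K_Y-P=\tfrac12(K_Y-K_X)+\tfrac12(K_Y-K_{X'})$$
is effective on $Y$. In particular, $P$ has type $(1,1)$ on $Y$. Since $P^2\ge0$, fact (b) gives
$$K_Y\cdot h\ \ge\ P\cdot h\ \ge\ 0\qquad\text{for every nef class $h$ on }Y.\tag{2.1}$$

We now choose $h$ according to (a).

- If $Y$ is rational, let $h$ be the pullback of a line or of a fibre of the ruling of $Y_{\min}$. Then $K_Y\cdot h<0$, contradicting (2.1).
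- If $\kappa(Y)=0$, let $h$ be the pullback of an ample class on $Y_{\min}$. Then $K_Y\cdot h=0$ and $h^2>0$. By (2.1) and (b), $P=0$, so $\kappa(X)=0$.
- If $\kappa(Y)=1$, let $h=P_Y$. Then $K_Y\cdot h=0$ and $h\ne0$. By (2.1) and (b), $P^2=0$, so $\kappa(X)\le1$.

If $\kappa(Y)=2$ there is nothing to prove. ∎

It remains to allow reversal of orientation. As in [B], the point is that $(-1)$-spheres then acquire positive square.

**Corollary 2.3 (Main Theorem).** *Diffeomorphic simply connected algebraic surfaces $X$ and $Y$ satisfy $\kappa(X)=\kappa(Y)$.*

*Proof.* Identify the underlying manifolds, and suppose that $\kappa(X)>\kappa(Y)$. By Lemma 2.2, the two orientations are opposite.

Suppose first that $Y$ is rational. The number $b_2=b^+(X)+b^+(Y)$ is even, since both summands are odd. If $b_2=2$, then $Y$ is a Hirzebruch surface, hence an $S^2$-bundle over $S^2$. Its fibrewise antipodal map reverses orientation, so Lemma 2.2 applies after all and gives a contradiction.

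If $b_2\ge4$, then $Y$ has at least two exceptional classes $e_1,e_2$. In the intersection form of $X$ they are orthogonal and have square $+1$. As $b^+(X)\ge3$, the cone $\mathcal C$ of $X$ is connected. Pull back $X$ by the diffeomorphism inducing $R_j$, and compare the result with $X$ by Theorem 1.4. This shows that
$$\tfrac12(K_X-R_jK_X)=(K_X\cdot e_j)\,e_j$$
has type $(1,1)$ on $X$. The integer $K_X\cdot e_j\equiv e_j^2\pmod 2$ is odd. So $e_1$ and $e_2$ span a positive definite plane in $H^{1,1}(X,\mathbb R)$, contradicting (b).

Suppose finally that $\kappa(Y)$ is $0$ or $1$, so that $K_Y^2\le0$. Let $\chi>0$ be the common Euler number. The signature formula $K^2=2\chi+3\sigma$ gives $K_X^2+K_Y^2=4\chi$, whence $K_X^2\ge4\chi>0$. By (a), $X$ is of general type. This contradicts Miyaoka's inequality [Mi], which states that $K^2\le3\chi$ for every surface of general type. ∎
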